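\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RH}{\mathbb{RH}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\T}{\mathcal T}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[Monodromy Groups and Volumes for Real Binary Forms]{On the Monodromy Groups and Volumes of the Moduli Spaces of Real Binary Forms}
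\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of smooth real binary forms of degree $n\ge5$ has one component for each number $k$ of complex-conjugate pairs of roots, and each component has a natural real hyperbolic metric. We cut every component into explicit orthoschemes and give a recursion for its volume. We show that the completion of a component is a hyperbolic orbifold exactly when $n=5,6,8$ or $(n,k)=(12,6)$. For the five components of octics, and for the nine-dimensional orbifold in degree twelve, we determine the monodromy groups exactly and evaluate the volumes in closed form. This sharpens Chu's theorem on real binary octics and corrects it for three of the components.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{real binary form} of degree $n$ is a homogeneous polynomial of degree $n$ in two variables with real coefficients. It is \emph{smooth} if its $n$ roots in $\mathbb{CP}^1$ are distinct. Smooth forms, taken up to scalars and real linear substitutions, make up a moduli space with one connected component $\M_{n,k}$ for each number $k$ of complex-conjugate pairs of roots. We assume $n\ge5$ throughout.

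Deligne--Mostow \cite{DM} and Thurston \cite{Th} put a complex hyperbolic metric on the moduli space of complex forms of any degree. It restricts to a real hyperbolic metric on $\M_{n,k}$, whose completion we denote by $\Mb_{n,k}$. For $k=0$ this is, up to a dihedral group, a polyhedron of Bavard--Ghys \cite{BG}; see also \cite{Fi}. The method of Allcock--Carlson--Toledo \cite{ACTc} has been used to show that every $\Mb_{n,k}$ is an arithmetic quotient of real hyperbolic space in three degrees: $n=6$ in \cite{ACTs}, $n=8$ by Chu \cite{Chu}, and $n=5$ by de Gaay Fortman \cite{dGF}. Chu also showed that the five monodromy groups in degree eight are commensurable with reflection groups, whose Vinberg diagrams he computed. Heckman--Rieken \cite{HR} later found the exact Coxeter polyhedron and its symmetry group for $(n,k)=(8,0)$.

This paper treats all degrees at once. We regard a real form as a flat disk with cone points, and push the boundary of the disk inward at unit speed. This is the familiar construction of inner parallel bodies, or of the straight skeleton \cite{AAAG}. The times at which the shape of the boundary changes turn out to be orthogonal linear coordinates on the moduli space. They cut $\M_{n,k}$ into orthoschemes and lead to a recursion for its volume. (The volumes of the complex moduli spaces were computed by a different method in \cite{Mc}.) The same coordinates give the angles needed to find the exact range of Chu's theorem: $\Mb_{n,k}$ is a hyperbolic orbifold if and only if $n=5,6,8$ or $(n,k)=(12,6)$.

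For octics and for $(12,6)$ we go beyond commensurability. Each monodromy group is the semidirect product of an explicit Coxeter group and an explicit group of symmetries of its chamber, and each volume is a rational multiple of $\zeta(3)$, $\sqrt2\,L(3,\chi_8)$ or $\zeta(5)$. We also find that the $\Z/2\Z$ extension which Chu observed for $k=3$ is present for $k=0,1,2$ as well, contrary to the main theorem of the arXiv version of \cite{Chu}. For general $n$ our volume formula is an iterated integral, and we do not have a closed form. The results are collected in Theorem \ref{main}.

\section{The Moduli Space of Real Binary Forms as a Space of Flat Disks}

We put $r=n-2k$, $d=n-3$, $\eps=2\pi/n$ and $\ii=\sqrt{-1}$.

\subsection{Periods and the hyperbolic metric}

A smooth complex form $p$ defines the flat metric $|p(z,1)|^{-2/n}|dz|$ on $\mathbb{CP}^1$, with a cone point of angle $2\pi-2\eps$ at each root. Every flat sphere with $n$ such cone points arises in this way. A \emph{period} is the integral of a branch of $p^{-2/n}dz$ along a path between two roots; equivalently, it is the vector obtained by developing that path into $\C$. We use two standard facts \cite{DM,Th}.

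\begin{enumerate}
\item[(F1)] Periods give local coordinates, with values in $\C^{n-2}$, on the space of marked flat spheres with a chosen branch. The area is a Hermitian form of signature $(1,d)$ in these coordinates.
\item[(F2)] Near a form with exactly one double root, the period of the short arc joining the colliding roots is $t^{1/2-2/n}$, where $t$ is a local equation of the discriminant. Together with periods that are holomorphic across $t=0$, it makes up a coordinate system. The half twist along the arc is a complex reflection.
\end{enumerate}

If $p$ is real, the closed upper half-plane becomes a flat disk. It has $k$ interior cone points of angle $2\pi-2\eps$, and its boundary is geodesic except at $r$ corners of exterior angle $\eps$. We call it a \emph{disk of type $(n,k)$}. If $r=0$, the whole boundary counts as one edge. Doubling the disk recovers the form, so $\M_{n,k}$ is the space of such disks up to similarity. Let $\M^+_{n,k}$ be the space of oriented disks.

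Forms with a nontrivial automorphism depend on at most $\lfloor n/2\rfloor-1$ parameters. This number is less than $d$, and it is at most $d-2$ if $n\ge7$. In particular $\vol\M^+_{n,k}=2\vol\M_{n,k}$.

The reflection of the doubled disk acts antilinearly on periods. Its fixed space is a real vector space $V$ of dimension $n-2$, on which the area $A$ of the disk is a quadratic form of signature $(1,d)$. Let $\RH^d$ be the associated hyperbolic space, of curvature $-1$. Let $\T$ be the Teichm\"uller space of marked disks, which is connected, and let $\Mod$ be the mapping class group, orientation-reversing classes included. Then $\M_{n,k}=\Mod\backslash\T$, and the period map $\T\to\RH^d$ is an equivariant local diffeomorphism. This defines the metric. For $n=8$ it is the metric of \cite{Chu}. We write $G=G_{n,k}$ for the image of $\Mod$ in the orthogonal group of $V$.

The classes that preserve the orientation and every edge come from the braid group $B_k$. Cut the disk along $k$ disjoint arcs from a boundary point to the cone points, develop it, and let $z_1,\dots,z_k\in\C$ be the images of the cone points. The half twist $\sigma_a\in B_k$ leaves the developed boundary alone and acts by the Burau formula
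\begin{equation}\label{burau}
(z_a,z_{a+1})\longmapsto\bigl((1-q)z_a+qz_{a+1},\,z_a\bigr),\qquad q=e^{\pm2\ii\eps},
\end{equation}
the sign depending on orientation conventions. This is a complex reflection with eigenvalue $-q$.

\subsection{The walls and the monodromy group}

A real double root appears when two corners collide or when a cone point reaches the boundary. These degenerations are detected by two kinds of linear functions on $V$:
\begin{itemize}
\item the length $l_j$ of the $j$-th edge, for $j\in\Z/r$, if $r\ge2$;
\item for each isotopy class of simple arcs from a cone point to an edge, the signed distance $\phi$ from the cone point to the line of the edge, both developed along the arc.
\end{itemize}
We call these functions, and also their zero sets, the \emph{walls}. The walls of each kind form one $G$-orbit. By (F2), near a generic form with one real double root, $\Mb_{n,k}$ is isometric to a half-ball bounded by a wall.

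\begin{definition}
Let $W_{n,k}$ be the group generated by the reflections in the walls. The \emph{monodromy group} $\Gamma_{n,k}$ is the group generated by $W_{n,k}$ and $G_{n,k}$. We put
\[
P_{n,k}=\{x\in\RH^d: \text{every wall function is nonnegative at }x\}.
\]
\end{definition}

\subsection{The Deligne--Mostow degrees}

For $n=5,6,8,12$ the half twists have order $10,6,4,3$, and the following holds \cite{DM,Mo,Th}. The complex monodromy group $\mathbb P\Gamma$ is a lattice acting on $\CH^d$. The period map identifies the orbifold of smooth complex forms with $\mathbb P\Gamma\backslash(\CH^d-\mathcal H)$, where $\mathcal H$ is the locally finite union of the mirrors of the half twists. The points lying on exactly one mirror correspond to forms with exactly one double root.

\begin{proposition}\label{chamber}
Let $n\in\{5,6,8,12\}$. Then $P_{n,k}$ is a convex polyhedron with one facet on each wall, and $\Mb_{n,k}=G_{n,k}\backslash P_{n,k}$. If $n\neq12$, then $P_{n,k}$ is a chamber of $W_{n,k}$,
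\[
\Gamma_{n,k}=W_{n,k}\rtimes G_{n,k}=\Stab_{\mathbb P\Gamma}(\RH^d),\qquad\text{and}\qquad \Mb_{n,k}=\Gamma_{n,k}\backslash\RH^d .
\]
\end{proposition}

\begin{proof}
We follow the pattern of \cite{ACTc,Chu}. The Teichm\"uller space of marked spheres covers $\CH^d-\mathcal H$. Inside it, $\T$ is the fixed set of an involution $\tau$ lifting the conjugation $\chi$ that fixes $\RH^d$. Hence $\T$ covers a component $C$ of $\RH^d-\mathcal H$.

An element of $\mathbb P\Gamma$ preserving $C$ lifts to a mapping class $g$ of the sphere that takes some point of $\T$ into $\T$. For any such $g$, the maps $g\tau g^{-1}$ and $\tau$ are lifts of $\chi$ with a common fixed point, so they are equal. Thus $g\in\Mod$. It follows that $G=\Stab_{\mathbb P\Gamma}(C)$ and $\M_{n,k}=G\backslash C$.

A mirror that meets $\RH^d$ does so in codimension one or two. So $C$ is the interior of a convex polyhedron with some subspaces of codimension two removed. A real hyperplane lies in only one complex hyperplane. Hence a generic point of a facet represents a form with exactly one double root, which must be real, and the facet lies on a wall. Both orbits of walls occur, when they are defined. So the polyhedron is $P_{n,k}$, and $\Mb_{n,k}=G\backslash P_{n,k}$.

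If $n\ne12$, the half twists have even order. For each mirror meeting $\RH^d$ in a hyperplane, the power of order two of its half twist restricts to the real reflection in that hyperplane. These reflections generate a discrete group with chamber $P_{n,k}$. This group is therefore $W_{n,k}$, and it permutes the chambers simply transitively. The remaining assertions follow.
\end{proof}

In particular, $\Gamma_{8,k}$ is the group denoted $\mathbb P\Gamma^{\R}_k$ in \cite{Chu}.

\section{The Decomposition of $\M_{n,k}$ into Orthoschemes}

In this section we allow corners of exterior angle $m\eps$ for any integer $1\le m<n/2$, and call $m$ the \emph{weight} of the corner. An interior cone point has weight two. By Gauss--Bonnet the total weight of a disk is $n$. Put
\[
T_m=\tan(\pi m/n).
\]
A \emph{kite} of weight $m$ and width $t$ is the quadrilateral with two sides of length $t$ meeting at angle $m\eps$ and with right angles at their other ends. Its other two sides have length $T_mt$.

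\subsection{Inner parallel disks}

Let $D$ be a disk of type $(n,k)$, let $f$ be the distance to $\partial D$, and put $u=\max f$ and $D_t=\{f\ge t\}$.

\begin{lemma}\label{parallel}
For $t<u$ the set $D_t$ is a disk with weighted corners, and $D_u$ is a point or a segment. As $t$ grows, an edge between corners of weights $a$ and $b$ shrinks at the rate $T_a+T_b$. The shape of $D_t$ changes at only finitely many times $t<u$. At such a time, at each of finitely many points, some corners and at most one cone point coalesce into one corner, and their weights add.
\end{lemma}

\begin{proof}
A shortest path to $\partial D$ passes through no cone point, and it ends perpendicularly at an interior point of an edge. Develop the finitely many shortest paths from a given point. This shows that, away from the cone points, $f$ is locally the minimum of finitely many affine functions with unit gradient. Hence $f$ is concave along geodesics, and $D_t$ is convex. The complement of $D_t$ is connected, since each of its points is joined within it to $\partial D$. So $D_t$ is a disk with convex polygonal boundary for $t<u$, while $D_u$, which has no interior, is a point or a segment.

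The local description of $f$ also shows that edges move parallel to themselves and corners move along bisectors, until an edge vanishes or a cone point is reached. Weights add by Gauss--Bonnet. Define the \emph{complexity} of $D_t$ to be the number of its corners plus twice the number of its interior cone points. Every coalescence lowers the complexity, so there are finitely many.
\end{proof}

Exactly two kinds of coalescence lower the complexity by only one. We call them \emph{events}, and attach a number $\delta$ to each.
\begin{itemize}
\item In a \emph{birth}, a cone point reaches the interior of an edge and becomes a corner of weight two. We put $\delta=T_2$.
\item In a \emph{merger}, two adjacent corners of weights $a$ and $b$ become one corner. We put $\delta=T_{a+b}-T_a-T_b=T_aT_bT_{a+b}$.
\end{itemize}
In both cases $\delta$ is the jump in the sum of $T_m$ over the corners.

The past of a corner formed by events is recorded by a \emph{tree}. By this we mean a plane rooted binary tree whose leaves are original corners (weight $1$) or births (weight $2$), and whose other nodes are mergers. Its weight is the sum of the weights of its leaves, and must be less than $n/2$.

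\begin{definition}
A \emph{history} of type $(n,k)$ is a family of trees with $r$ original corners and $k$ births in all, together with a total ordering of its events in which each merger follows the events below it. The family must be of one of two kinds:
\begin{enumerate}
\item[(T)] a cyclically ordered triple of trees;
\item[(S)] an unordered pair of ordered pairs of trees, each ordered pair having total weight $n/2$.
\end{enumerate}
The number of events is $N=n-3$ in case (T) and $N=n-4$ in case (S). We write $\delta_j$ for the number attached to the $j$-th event, and $c$ for the sum of $T_m$ over the weights $m$ of the three or four trees.
\end{definition}

In case (T) the disk ends as a triangle shrinking to a point. In case (S) it ends as a trapezoid shrinking to a segment.

\subsection{Each history gives an orthoscheme}

An \emph{orthoscheme} is a simplex whose facets can be ordered so that non-consecutive facets are perpendicular. We allow ideal vertices.

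\begin{theorem}\label{decomp}
To each history associate the simplicial cone
\[
0<u_1<\dots<u_N<u,\qquad\text{and also } s>0\text{ in case \textup{(S)}},
\]
with the quadratic form
\begin{equation}\label{area}
A=c\,u^2+2su-\sum_{j=1}^N\delta_ju_j^2,
\end{equation}
where $s=0$ in case \textup{(T)}. The projectivization of this cone is an open hyperbolic orthoscheme of finite volume. These orthoschemes embed in $\M^+_{n,k}$ by local isometries and have disjoint images. The complement of their union is covered by finitely many totally geodesic pieces of lower dimension.
\end{theorem}

\begin{proof}
Suppose that the shape does not change during the times in $(t',t)$. Then $D_{t'}$ is obtained from $D_t$ by attaching a collar of width $t-t'$, as follows. A rectangle is attached to each edge. At a corner of weight $m$, the gap between two rectangles is filled with kites of total weight $m$. If the corner is a cone point reached at time $t$, the kites have total weight $m-2$ and the remaining gap is glued shut. The same description holds for $t=u$, with the total weight around a point being $n$ and the total weight at each end of a segment being $n/2$.

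Consequently $D$ is determined by a finite amount of combinatorial data and by the following parameters: the times of coalescence, the final time $u$, and the length $s$ of $D_u$ if this is a segment. For fixed combinatorial data all the pieces have fixed angles, and their side lengths are linear in the parameters. So the periods are linear in the parameters.

We count the parameters. The complexity starts at $n$. Each time of coalescence lowers it by at least one, with equality only for a single event. If $D_u$ is a point, the complexity just before time $u$ is at least three. Equality holds only for three corners, because one corner and one cone point have total weight less than $n/2+2<n$. If $D_u$ is a segment, each end contributes at least two. Equality holds only for two corners, because a single corner or cone point has weight less than $n/2$. Hence there are at most $n-2$ parameters, and there are exactly $n-2$ only if the combinatorial data form a history. The remaining disks fill the pieces of lower dimension.

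Conversely, take a history and a point of its cone. Start from a point, or from a segment of length $s$, and attach collars, undoing the events in reverse order at the times $u_N,\dots,u_1$. To undo a merger, use two kites at that corner. To undo a birth, use no kite and glue the two rectangles together. The result is a disk of type $(n,k)$. Depth in the collars equals distance to the boundary, so the inner parallel disks reproduce the given history and parameters. Thus the cones are mapped injectively, with disjoint images.

Let $L(t)$ be the perimeter of $D_t$ and let $c(t)$ be the sum of $T_m$ over its corners. The area of $D_t$ has derivative $-L(t)$, while $L'(t)=-2c(t)$ and $L(u)=2s$. Therefore
\[
A=\int_0^uL(t)\,dt=2su+\int_0^u2t\,c(t)\,dt .
\]
This is \eqref{area}, since $c(t)$ jumps by $\delta_j$ at $u_j$ and ends at $c$. The form \eqref{area} is nondegenerate, so the linear map from the parameters to $V$ is an isometry.

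The facets are given by $u_1,\ u_2-u_1,\dots,\ u-u_N$, followed by $s$ in case (S). In the dual form the $u_j$ are orthogonal to one another, to $u$ and to $s$. So the simplex is an orthoscheme. The norms of its vertices are the successive values of $c(t)$, together with $0$ for the vertex $\partial/\partial s$. They are nonnegative, so the volume is finite.
\end{proof}

\subsection{The volume of $\M_{n,k}$}

Let $y$ be an indeterminate. For integers $1\le m\le n/2$ define functions $g_m(u)$, polynomial in $y$, by $g_1=\sqrt{T_1}\,e^{-T_1u^2}$ and
\begin{equation}\label{ode}
\cot\Bigl(\frac{\pi m}{n}\Bigr)g_m'+2u\,g_m=\sum_{a+b=m}g_ag_b+\begin{cases}y&m=2,\\0&m>2.\end{cases}
\end{equation}
For $2\le m<n/2$ this is a linear equation, to be solved with $g_m(0)=0$. For $m=n/2$ the cotangent vanishes and the equation gives $g_m$ directly. For odd $n$ put $g_{n/2}=0$. We use the factorial notation also for half-integers.

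\begin{theorem}\label{volume}
For every $n\ge5$,
\begin{equation}\label{volformula}
\sum_{k}\vol(\M_{n,k})\,y^k=\frac1{(\frac n2-2)!}\int_0^\infty\Biggl(\frac13\sum_{\substack{a+b+e=n\\ a,b,e<n/2}}g_ag_bg_e+u\,g_{n/2}^2\Biggr)du .
\end{equation}
\end{theorem}

\begin{proof}
Give $V$ the Lebesgue measure determined by $A$. The integral of $e^{-A}$ over the cone on a region $\Omega\subset\RH^d$ is $\frac12(\frac n2-2)!\,\vol\Omega$. Since $\vol\M^+_{n,k}=2\vol\M_{n,k}$, it suffices to show that the integral in \eqref{volformula} is the sum, over all histories, of $y^k\int e^{-A}$.

For $m<n/2$ let
\[
\psi_m(u)=\sum_{\text{trees of weight }m}y^{\#\text{births}}\int\prod_j\sqrt{\delta_j}\;e^{\delta_ju_j^2}\,du_j .
\]
The integral is over all assignments of times in $(0,u)$ to the events in which each merger follows the events below it. Then $\psi_1=1$. Splitting off the last event gives, for $m\ge2$,
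\[
\psi_m'=\sum_{a+b=m}\sqrt{T_aT_bT_m}\;e^{(T_m-T_a-T_b)u^2}\psi_a\psi_b ,
\]
with the additional term $y\sqrt{T_2}\,e^{T_2u^2}$ when $m=2$. Hence $\sqrt{T_m}\,e^{-T_mu^2}\psi_m$ satisfies \eqref{ode}, and equals $g_m$.

Summing over the orderings of the events of a family of trees amounts to integrating over the times in each tree independently. In case (T), with weights $a,b,e$, we have $c=T_a+T_b+T_e=T_aT_bT_e$, and the measure is $\sqrt c\,du\prod\sqrt{\delta_j}\,du_j$. This gives $\int g_ag_bg_e\,du$. In case (S) the measure is $du\,ds\prod\sqrt{\delta_j}\,du_j$. Here $\int_0^\infty e^{-2su}ds=1/(2u)$, and $T_aT_b=1$ when $a+b=n/2$. This gives
\[
\int_0^\infty\frac1{2u}\Bigl(\sum_{a+b=n/2}g_ag_b\Bigr)^2du=\int_0^\infty2u\,g_{n/2}^2\,du .
\]
Finally, no nontrivial rotation of the family fixes a history, since it would move the first event. So we have counted each history three times in case (T) and twice in case (S).
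\end{proof}

\begin{remark}
Put $f_j=u-\sum_mg_m\omega^{jm}z^m$, where $\omega=e^{\ii\eps}$ and $j\in\Z/n$. Modulo powers of $z$ higher than $n/2$, the equations \eqref{ode} say that
\[
\ii\,(f_j+f_{j+1})'=f_j^2-f_{j+1}^2+2\ii+yz^2(\omega^{2j}-\omega^{2j+2}).
\]
This is the dressing chain of period $n$ of Veselov--Shabat \cite{VS}, which generalizes the fourth and fifth Painlev\'e equations.
\end{remark}

\section{Distinguishing the Orbifold Cases}

\subsection{Angles between walls}

We measure linear functions on $V$ with the form $(\ ,\ )$ dual to $-A$. The cosine of two functions is their normalized inner product.

\begin{lemma}\label{angles}
\mbox{}
\begin{enumerate}
\item Every wall $\phi$ has $(\phi,\phi)=\cot\eps$. If $r=0$, two walls given by disjoint arcs from distinct cone points are perpendicular.
\item If $n\ge7$ and $r\ge3$, the cosine of $l_j$ and $l_{j+1}$ is $-1/(2\cos\eps)$.
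\item If $n\ge7$, $r\ge1$ and $k\ge1$, there are walls $\phi,\phi'$ with cosine $\cos2\eps/\cos\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any initial sequence of events extends to a history. Indeed, perform the remaining births, and then merge adjacent corners as long as possible. This leaves three corners, or four corners with all adjacent sums equal to $n/2$. In the coordinates \eqref{area}, the functions $u_1$ and $u_2$ are orthogonal and $(u_1,u_1)=1/\delta_1$.

(1) Begin with a birth; then $\phi=u_1$. Begin with two births; then the two walls are $u_1$ and $u_2$. When $r=0$, all such pairs of arcs are equivalent under $\Mod$.

(2) Begin by merging two corners, and merge the result with the next corner. The two edges that vanish have lengths $2T_1u_1$ and $2T_1u_1+(T_1+T_2)(u_2-u_1)$. They have equal norms, so their cosine is the ratio of the coefficients of $u_1$. This is $(T_1-T_2)/(2T_1)=-1/(2\cos\eps)$.

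(3) Begin with a birth, and merge it with an adjacent original corner. At time $u_1$ these two corners are at distance $(T_1+T_2)(u_2-u_1)$. So the distances from the cone point to the two edges of $D$ that meet at this original corner are
\[
\phi=u_1,\qquad\phi'=u_1+(T_1+T_2)(u_2-u_1)\sin\eps .
\]
Again the norms are equal, and the cosine is $1-(T_1+T_2)\sin\eps=\cos2\eps/\cos\eps$.
\end{proof}

\subsection{The monodromy group is rarely discrete}

\begin{lemma}\label{galois}
If $n\ge7$ and $n\ne8,12,20$, then $2\cos\eps$ has a Galois conjugate of absolute value less than one.
\end{lemma}

\begin{proof}
We need $j$ prime to $n$ with $n/6<j<n/3$. For odd $n$ take whichever of $(n\pm1)/4$ is an integer. For $n\equiv2\pmod 4$ take whichever of $(n\pm2)/4$ is odd. For $n=4m$ take $m+1$ if $m\ge4$ is even, and $m+2$ if $m\ge7$ is odd.
\end{proof}

\begin{proposition}\label{nondiscrete}
Let $n\ge7$. If $\Gamma_{n,k}$ is discrete, then $n=8$ or $(n,k)=(12,6)$.
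\end{proposition}

\begin{proof}
Put $x=2\cos\eps$, and suppose first that $r\ge1$. By Lemma \ref{angles}, there are two intersecting walls with twice their cosine equal to $-2/x$ (if $k=0$) or $2x-4/x$ (if $k\ge1$). Discreteness forces their angle to be a rational multiple of $\pi$. So this number is an algebraic integer with all its conjugates in $[-2,2]$. In either case it follows that $4/x$ is an algebraic integer and that every conjugate of $x$ has absolute value at least one. Lemma \ref{galois} leaves $n=8,12,20$. For $n=12$ and $n=20$ the minimal polynomial of $x$ is $X^2-3$ and $X^4-5X^2+5$ respectively, so $4/x$ is not integral. Hence $n=8$.

Now let $r=0$, so that $k=n/2\ge4$. Let $v\in V$ be the vector that pushes the boundary outward by one unit. This changes the area by the perimeter, which stays constant. So $v$ is a null vector. It is fixed by $G$, and $\phi(v)=1$ for every wall. For $m<k$, the subgroup $B_m\subset B_k$ fixes $v$ and the wall of an arc to the last cone point, so it fixes a point of $\RH^d$. By discreteness it has finite image. Hence the representation \eqref{burau} of $B_m$ on $\C^m/\C(1,\dots,1)$, which is a quotient of $V$, has finite image. So do its Galois conjugates.

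Each conjugate therefore preserves a positive definite Hermitian form. The roots of $\sigma_1,\dots,\sigma_{m-1}$ are linearly independent, because $q^m\ne1$. Normalize them to have norm one. Non-adjacent roots are orthogonal. By the braid relation, adjacent roots have inner product of absolute value $1/|x'|$, where $x'$ is the corresponding conjugate of $x$. The Gram determinant is $1-1/x'^2$ for $m=3$ and $1-2/x'^2$ for $m=4$, and it must be positive. Taking $m=3$ leaves $n=8,12,20$. Taking $m=4$ excludes $n=20$, because $4\cos^2(3\pi/10)<2$.
\end{proof}

The second half of this proof is an instance of Coxeter's classification of the finite quotients of braid groups by powers of the generators \cite{Co}.

\begin{proposition}\label{orbifold}
Let $n\ge7$. If $\Mb_{n,k}$ is isometric to $\Gamma'\backslash\RH^d$ with $\Gamma'$ discrete, then $\Gamma_{n,k}$ is discrete.
\end{proposition}

\begin{proof}
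Let $\M'\subset\M_{n,k}$ be the locus of forms without automorphisms. Its complement has codimension at least two, so the holonomy group of the hyperbolic manifold $\M'$ is $G$. A point of $\Gamma'\backslash\RH^d$ with a neighborhood isometric to a ball has trivial stabilizer. So the developing map of $\M'$ lifts the inclusion into $\Gamma'\backslash\RH^d$, and after conjugation $G\subset\Gamma'$. Near a generic form with one real double root the space is a half-ball bounded by a wall, so the reflection in that wall lies in $\Gamma'$. Thus $\Gamma_{n,k}\subset\Gamma'$.
\end{proof}

\section{Computations}

We use the following classical facts \cite{LT}. Two complex reflections of order four satisfying the braid relation generate the Shephard--Todd group $\mathrm{ST}_8$, of order $96$. A chain of four reflections of order three generates $\mathrm{ST}_{32}$, of order $155520$. Let $\theta=1+\ii$ in the first case and $\theta=\sqrt{-3}$ in the second. Roots of norm $|\theta|^2$ span a Gaussian or Eisenstein lattice $R$ with $R=\theta R^*$, similar to $D_4$ or $E_8$ respectively. The group is the full unitary group of $R$. It is transitive on the minimal vectors, and it contains the reflections of order four, respectively three, in all of them.

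\subsection{Octics and forms of degree twelve without real roots}

Let $(n,k)=(8,4)$ or $(12,6)$. Correspondingly let $R=D_4$ or $E_8$, now scaled to have minimal norm two, and let $F=\mathrm{ST}_8$ or $\mathrm{ST}_{32}$.

\begin{proposition}\label{noroots}
In a suitable upper half-space model, $P_{n,k}$ is the region above the hemispheres of radius one centered at the points of $R$. We have $G=R\rtimes F'$, where $F'$ is the group of all linear and antilinear automorphisms of $R$, which contains $F$ with index two. Moreover $\Gamma_{n,k}=W_{n,k}\rtimes G$ and $\Mb_{n,k}=\Gamma_{n,k}\backslash\RH^d$. The group $\Gamma_{8,4}$ has index $6$ in the Coxeter simplex group $[4,3,3,4,3]$, and $\Gamma_{12,6}$ has index $2240$ in $[4,3^5,3^{2,1}]$.
\end{proposition}

\begin{proof}
Put at infinity the null vector $v$ from the proof of Proposition \ref{nondiscrete}. The boundary $E$ of the half-space is the set of vectors of a fixed perimeter, modulo $v$. In the coordinates $z_a$ it is a complex affine hyperplane in $\C^k/\C(1,\dots,1)$, of dimension $k-2$. The group $G$ acts on $E$ by Euclidean isometries, and the $\sigma_a$ act by complex affine reflections. Since $\phi(v)=1$, the walls are hemispheres, and their radii are equal.

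Let $\phi_a$ be the wall of the $a$-th arc, and take the center of $\phi_1$ as origin. It is fixed by $\sigma_2,\dots,\sigma_{k-1}$, which generate $F$. As $F$ contains non-real scalars, the Euclidean metric is Hermitian. Choose roots $\alpha_a$ of norm $|\theta|^2$ for the linear parts of the $\sigma_a$, with adjacent inner products $\theta$. The vector $\alpha_1$ has inner product $\theta$ with $\alpha_2$ and is orthogonal to $\alpha_3,\dots,\alpha_{k-1}$. By the relation $R=\theta R^*$, it is a minimal vector of the lattice spanned by $\alpha_2,\dots,\alpha_{k-1}$. So the linear part of $\sigma_1$ lies in $F$.

Thus $\sigma_1$ is the product of an element of $F$ and a translation by a multiple of $\alpha_1$. The translation is nonzero, since $\sigma_1$ carries $\phi_1$ to $\phi_2$. After rescaling $E$ by a complex number, the image of $B_k$ is $R\rtimes F$, the walls are centered at the points of $R$, and the centers of $\phi_1$ and $\phi_2$ are at distance $\sqrt2$. These two walls are perpendicular by Lemma \ref{angles}, so the radius is one. An orientation-reversing class acts antilinearly and permutes the walls. Hence $G=R\rtimes F'$.

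Any two of the hemispheres are perpendicular, tangent or disjoint. So $W_{n,k}$ is a right-angled Coxeter group with chamber $P_{n,k}$, and Proposition \ref{chamber} gives $\Mb_{n,k}=(W_{n,k}\rtimes G)\backslash\RH^d$.

The group $R\rtimes\Aut R$ is the affine Weyl group of type $\widetilde F_4$ or $\widetilde E_8$. An alcove at the origin lies in the Voronoi cell of the origin, and its far wall is at distance $1/\sqrt2$. The part of $P_{n,k}$ over this alcove is therefore a simplex. Its diagram is the affine diagram with one more node, joined to the affine node by a bond labeled $4$. The index of $\Gamma_{n,k}$ in the simplex group is $|\Aut R|/|F'|$, which is $1152/192=6$ or $696729600/311040=2240$.
\end{proof}

The two simplices have volumes $7\zeta(3)/4608$ and $527\zeta(5)/44590694400$ \cite{JKRT}. Hence
\begin{equation}\label{vol4}
\vol\M_{8,4}=\frac{7\zeta(3)}{768},\qquad\vol\M_{12,6}=\frac{527\,\zeta(5)}{19906560}.
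\end{equation}

\subsection{Octics with real roots}

For the rest of this section $n=8$. Put $\eta=e^{\ii\pi/4}$ and
\[
\Phi_1=\{0\},\qquad\Phi_2=\{\pm1,\pm\ii\}\subset\C,\qquad\Phi_3=\{\alpha\in\Z[\ii]^2:|\alpha|^2=2\}.
\]
Thus $\Phi_3$ is the root system $D_4$. Let $F_k$ be the unitary group of $\Phi_k\subset\C^{k-1}$. It is trivial for $k=1$, cyclic of order four for $k=2$, and $\mathrm{ST}_8$ for $k=3$.

\begin{proposition}\label{octics}
For $k=1,2,3$ there are coordinates $(h,w)\in\R^{\Z/r}\oplus\C^{k-1}$ on $V$ in which
\[
l_j=\sqrt2\,(h_{j-1}+h_{j+1})-2h_j,\qquad A=\tfrac12\sum_jh_jl_j-|w|^2,
\]
and the walls are the functions
\[
l_j\quad\text{and}\quad h_j-\operatorname{Re}\langle w,\eta^j\alpha\rangle\qquad(j\in\Z/r,\ \alpha\in\Phi_k).
\]
The group $G_{8,k}$ has order $2r|F_k|$. It is generated by $F_k$, acting on $w$, and by
\[
\rho(h,w)=\bigl((h_{j-1})_j,\ \eta w\bigr),\qquad\iota(h,w)=\bigl((h_{-j})_j,\ \bar w\bigr).
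\]
For $k=0$ the same formulas hold with $w$ omitted, with $h$ taken modulo the radical of $A$, and with only the walls $l_j$. The group $G_{8,0}$ is dihedral of order $16$.
\end{proposition}

\begin{proof}
For $k=0$ the $h_j$ are the support numbers of an octagon, as in \cite{BG}; this case is also in \cite{HR}.

Let $k\ge1$. The holonomy of the boundary is a rotation through $r\eps\in(0,2\pi)$, with a center $o$. Develop the disk so that the $j$-th edge has outward normal $\eta^j$. Let $h_j$ be the signed distance from $o$ to the line of that edge, and let $w=(z_a-o)_a$. The vector $w$ ranges over a complex space $U$ of dimension $k-1$. The pair $(h,w)$ determines all periods and has $r+2k-2=6$ real components, so it is a coordinate system. The formula for $l_j$ is plane trigonometry.

The group $B_k$ fixes $h$. It acts on $U$ by the reduced Burau representation, with image trivial, cyclic of order four, or $\mathrm{ST}_8$. For $k\ge2$ this image contains the scalar $\ii$. So the two summands are orthogonal and $A|_U$ is Hermitian. When $w=0$ we have a polygon on a cone with apex $o$, of area $\frac12\sum h_jl_j$. This is positive when all $h_j=1$, so $A|_U$ is negative definite. We write it as $-|w|^2$.

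The wall of the first arc is $\phi=h_0-\operatorname{Re}(z_1-o)=h_0-\operatorname{Re}\langle w,\alpha\rangle$ for some $\alpha\in U$. The other walls of the same kind on the $0$-th edge form its $B_k$-orbit. To find $|\alpha|$, consider the vector
\[
h^*_j=\frac{\cos((j-r/2)\eps)}{\sin(r\eps/2)},\qquad0\le j\le r .
\]
It has $l_0(h^*)=2$ and $l_j(h^*)=0$ otherwise, so it represents the function $h_0$ with respect to $A$. Hence $(h_0,h_0)=-h_0^*=\cot k\eps$. Lemma \ref{angles} now gives $|\alpha|^2=\cot\eps-\cot k\eps=k-1$.

For $k=3$ the vector $\alpha$ is fixed by $\sigma_2$. The mirror of $\sigma_2$ is spanned by a root of $D_4$. So for each $k$ we can choose unitary coordinates on $U$ in which the orbit of $\alpha$ is $\Phi_k$ and the image of $B_k$ is $F_k$.

Relabeling the edges by one step turns the development through $\eps$. This gives $\rho$, modulo $F_k$, and with it the walls on the other edges. An orientation-reversing class fixing the $0$-th edge sends $h_j$ to $h_{-j}$ and acts on $U$ by an antiunitary map preserving $\Phi_k$. So it equals $\iota$ modulo $F_k$. These classes and $B_k$ generate $\Mod$.
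\end{proof}

\subsection{The invariant lattices}

Color the edges alternately black and white; for $k=4$ color the single edge black. Let $G^{\mathrm I}\subset G_{8,k}$ be the subgroup preserving the coloring, and put $\Gamma^{\mathrm I}=W_{8,k}\rtimes G^{\mathrm I}$. It has index two in $\Gamma_{8,k}$ for $k\le3$, and equals $\Gamma_{8,k}$ for $k=4$.

Develop disks so that the black edges are parallel to the coordinate axes. Let $K\subset V$ consist of the vectors all of whose periods lie in $\Z[\ii]$. It is invariant under $G^{\mathrm I}$. It is also invariant under the wall reflections, since these are squares of half twists of the sphere, which act on periods by matrices over $\Z[\ii]$.

To identify $K$, start with an $a\times b$ rectangle. At each of $4-k$ corners, cut off an isosceles right triangle with legs $x_i$. At each of the other $k$ corners, remove a square of side $\xi_j$ and glue the two new sides together. The result is a disk of type $(8,k)$, and
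\begin{equation}\label{Q}
Q:=2A=2ab-\sum_{i=1}^{4-k}x_i^2-2\sum_{j=1}^k\xi_j^2 .
\end{equation}
These six parameters are linear coordinates on $V$, and $K\otimes\Q=\Q^6$. For $k\le3$ we have $K=\Z^6$. Indeed, the edge left by a removed triangle forces $x_1\in\Z$. Then all corners and cone points must lie in $\Z[\ii]$, which happens exactly when all six parameters are integers.

Since $\Gamma^{\mathrm I}$ has finite covolume, it has finite index in the projective orthogonal group of $K$. Over $\Q$ the form \eqref{Q} is equivalent to $\langle1,-1,-1,-1,-1,-1\rangle$ for even $k$ and to $\langle1,-1,-1,-1,-1,-2\rangle$ for odd $k$. These forms have even rank and different discriminants, so they are not similar. Hence the five groups fall into exactly two commensurability classes, according to the parity of $k$.

\begin{proposition}\label{typeII}
For $k=0,1,2$ the group $\Gamma_{8,k}$ preserves no lattice in $V$. In the notation of \cite{Chu},
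\[
\mathbb P\Gamma^{\R}_k=\mathbb P\Stab_{\operatorname{Isom}\Lambda}(\Fix\chi_k)\rtimes(\Z/2\Z).
\]
\end{proposition}

\begin{proof}
The involution $g=\rho\iota$ exchanges $l_0$ and $l_1$, whose cosine is $-1/\sqrt2$ by Lemma \ref{angles}. If $s_0$ is the reflection in $l_0$, then $\tr(gs_0)=\tr(g)+\sqrt2$. This is irrational, which proves the first assertion.

The subgroup $\mathbb P\Stab(\Fix\chi_k)$ preserves the lattice $\Fix\chi_k$, so it does not contain $gs_0$. It has index at most two by \cite[Section 4]{Chu}. So the index is two, and one of the involutions $g$, $s_0$ splits the extension.
\end{proof}

\begin{remark}
The main theorem of the arXiv version of \cite{Chu} has the factor $\Z/2\Z$ only for $k=3$. The criterion used there to exclude it supposes that an element outside $\mathbb P\Stab(\Fix\chi_k)$ normalizes the full orthogonal group of $\Fix\chi_k$, which need not be so.
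\end{remark}

\subsection{The volumes for octics with real roots}

Let $0\le k\le3$. We compare the volume with the size of the cusps by counting null vectors, an idea that goes back to Siegel. In this subsection inner products and $\RH^5=\{Q=1\}$ refer to $Q$.

For a primitive null vector $v\in K$ in the forward cone, let $a_v$ be the volume of the horosphere $\{\langle x,v\rangle=1\}$ modulo the stabilizer of $v$ in $\Gamma^{\mathrm I}$. Let $\mathfrak S=\prod_\ell\mathfrak S_\ell$ be the singular series of the equation $Q=0$ on $K$.

\begin{lemma}\label{siegel}
Summing over the $\Gamma^{\mathrm I}$-orbits of such vectors, we have
\[
\vol(\Gamma^{\mathrm I}\backslash\RH^5)=\frac{\pi^2\,2^{k/2}}{120\,\mathfrak S}\sum_va_v .
\]
\end{lemma}

\begin{proof}
For $x\in\RH^5$, let $N_x(X)$ count the vectors $v$ as above with $\langle x,v\rangle\le X$. For an indefinite form in six variables, the number of integral zeros in an expanding region is asymptotic to the singular series times the singular integral \cite[Theorem 5]{HB}. Here $|\det Q|=2^k$, so the singular integral is
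\[
2^{-k/2}\int_{y\in\R^5,\ |y|\le X}\frac{dy}{2|y|}=2^{-k/2}\,\frac{\pi^2X^4}3 .
\]
Passing to primitive vectors divides the count by $\zeta(4)=\pi^4/90$. Thus
\[
N_x(X)/X^4\longrightarrow30\,\mathfrak S/(\pi^22^{k/2})\qquad\text{for every }x.
\]

Distinct $v,v'$ have $\langle v,v'\rangle\ge1$, so the horoballs $\{\langle x,v\rangle<1/\sqrt2\}$ are disjoint. For $X\ge1$, each horoball that is counted contains a unit ball within distance $\log X+O(1)$ of $x$. Hence $N_x(X)=O(X^4)$ uniformly in $x$. Unfolding gives
\[
\int_{\Gamma^{\mathrm I}\backslash\RH^5}N_x(X)\,dx=\frac{X^4}4\sum_va_v,
\]
and the lemma follows by dominated convergence.
\end{proof}

\begin{lemma}\label{cusps}
We have $\sum_va_v=\frac5{64}b_k$, where $(b_0,b_1,b_2,b_3)=(1,\,4\sqrt2,\,10,\,4\sqrt2)$.
\end{lemma}

\begin{proof}
Since $r>0$, the only ideal vertices in Theorem \ref{decomp} are the vertices $e=\partial/\partial s$ of histories of kind (S). The vector $e$ represents a segment of unit length. Near $e$ the cross-section $u=1$ of the cone, taken modulo $e$, is the Euclidean simplex $0<u_1<\dots<u_4<1$ with the metric $\sum\delta_j\,du_j^2$.

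The volumes of these simplices are summed as in Theorem \ref{volume}, with the exponentials omitted. We have $T_1=\sqrt2-1$, $T_2=1$ and $T_1T_3=1$. So trees of weights $1,2,3$ contribute $1$, $(T_1+y)u$ and $(T_1+y)u^2$. One end of the segment contributes
\[
2(T_1+y)+(T_1+y)^2=1+2\sqrt2\,y+y^2 .
\]
The coefficient of $y^k$ in the square of this polynomial is $b_k$. The total cross-section is therefore $b_k/2$ for $\M^+_{8,k}$, and $b_k/4$ for $\M_{8,k}$.

The double cover $\Gamma^{\mathrm I}\backslash\RH^5$ has two pieces over each piece, one for each coloring. For one coloring the segment is parallel to an axis, and the primitive vector is $v=e$. For the other it is diagonal, and $v=\sqrt2\,e$. If $v=\lambda e$, the horosphere is given by $2\lambda u=1$ and has the metric $2\sum\delta_j\,du_j^2$. This multiplies volumes by $1/(4\lambda^4)$. Hence $\sum a_v=\frac{b_k}4\bigl(\frac14+\frac1{16}\bigr)$.
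\end{proof}

It remains to evaluate $\mathfrak S$. For an odd prime $\ell$, put $\chi(\ell)=\bigl(\frac{2^k}{\ell}\bigr)$. The form $Q$ has $(\ell^3-\chi(\ell))(\ell^2+\chi(\ell))$ nonzero zeros modulo $\ell$, all nonsingular. So
\[
\mathfrak S_\ell=\frac{1-\chi(\ell)\ell^{-3}}{1-\chi(\ell)\ell^{-2}} .
\]
The factor $\mathfrak S_2$ is $1$ plus the sum, over $j\ge1$ and odd $t$ modulo $2^j$, of the average of $\exp(2\pi\ii\,tQ/2^j)$. This average vanishes if $j=1$, and also if $j=2$ and $k\ge1$. Otherwise the term $2ab$ in \eqref{Q} contributes the factor $2^{1-j}$, and the four quadratic Gauss sums contribute $-4\cdot2^{k/2-2j}\bigl(\frac2t\bigr)^k$. Summing gives
\[
\mathfrak S_2=\tfrac23,\ 1,\ \tfrac56,\ 1\qquad\text{for }k=0,1,2,3 .
\]

Let $\chi_8=\bigl(\frac2\cdot\bigr)$, so that $L(2,\chi_8)=\pi^2/(8\sqrt2)$. Then
\[
\mathfrak S=\frac{2\pi^2}{21\,\zeta(3)}\quad(k=0),\qquad
\mathfrak S=\frac{5\pi^2}{42\,\zeta(3)}\quad(k=2),\qquad
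\mathfrak S=\frac{\pi^2}{8\sqrt2\,L(3,\chi_8)}\quad(k=1,3).
\]
By Lemmas \ref{siegel} and \ref{cusps},
\begin{equation}\label{vol03}
\vol\M_{8,k}=\tfrac12\vol(\Gamma^{\mathrm I}\backslash\RH^5)=\frac{\pi^2\,2^{k/2}\,b_k}{3072\,\mathfrak S}.
\end{equation}
The values are listed in the next section.

\begin{remark}
Comparing these values with \eqref{volformula} yields integral identities. For instance, the coefficient of $y$ in $g_2$ is Dawson's function $\mathcal D(u)=e^{-u^2}\int_0^ue^{t^2}dt$, and the case $(8,4)$ reads
\[
\int_0^\infty\mathcal D(u)^4\,\frac{du}u=\frac{7\zeta(3)}{96}.
\]
As a check, not used in the proofs, numerical integration of \eqref{volformula} reproduces all six values in \eqref{vol4} and \eqref{vol03} to within $0.1\%$.
\end{remark}

\section{Summary of Results}

\begin{theorem}\label{main}
Let $n\ge5$ and $0\le k\le n/2$.
\begin{enumerate}
\item Up to a set of lower dimension, the oriented moduli space $\M^+_{n,k}$ is the disjoint union of the hyperbolic orthoschemes \eqref{area}, one for each history of type $(n,k)$. The volume of $\M_{n,k}$ is given by \eqref{ode} and \eqref{volformula}.

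\item The following are equivalent:
\begin{enumerate}
\item $\Mb_{n,k}$ is the quotient of $\RH^{n-3}$ by a discrete group;
\item the monodromy group $\Gamma_{n,k}$ is discrete;
\item $n\in\{5,6,8\}$ or $(n,k)=(12,6)$.
\end{enumerate}
In these cases $\Mb_{n,k}=\Gamma_{n,k}\backslash\RH^{n-3}$ and $\Gamma_{n,k}=W_{n,k}\rtimes G_{n,k}$, where $W_{n,k}$ is the Coxeter group of the polyhedron $P_{n,k}$.

\item For $n=8$ and for $(n,k)=(12,6)$, the polyhedron $P_{n,k}$ and the group $G_{n,k}$ are given explicitly by Propositions \ref{noroots} and \ref{octics}, and we have the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
(n,k)&\text{facets of }P_{n,k}&G_{n,k}&\vol\M_{n,k}\\ \hline\hline
(8,0)&8&\text{order }16&7\zeta(3)/2048\\ \hline
(8,1)&12&\text{order }12&\sqrt2\,L(3,\chi_8)/48\\ \hline
(8,2)&20&\text{order }32&7\zeta(3)/128\\ \hline
(8,3)&50&\text{order }384&\sqrt2\,L(3,\chi_8)/24\\ \hline
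(8,4)&\text{indexed by }D_4&D_4\rtimes(\mathrm{ST}_8.2)&7\zeta(3)/768\\ \hline
(12,6)&\text{indexed by }E_8&E_8\rtimes(\mathrm{ST}_{32}.2)&527\zeta(5)/19906560\\ \hline
\end{array}
\]

\item The five groups $\Gamma_{8,k}$ form two commensurability classes, according to the parity of $k$. For $k=0,1,2$ the group $\Gamma_{8,k}$ is a split extension of the stabilizer of the fixed lattice $\Fix\chi_k$ by $\Z/2\Z$. The group $\Gamma_{8,4}$ has index $6$ in $[4,3,3,4,3]$. The group $\Gamma_{12,6}$ has index $2240$ in $[4,3^5,3^{2,1}]$, which is the projective orthogonal group of the odd unimodular lattice of signature $(1,9)$ \cite{Vi}; in particular it is arithmetic.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorems \ref{decomp} and \ref{volume}. In part (2), Propositions \ref{chamber} and \ref{noroots} show that (c) implies (a), (b) and the last sentence. For $n\ge7$, Proposition \ref{orbifold} shows that (a) implies (b), and Proposition \ref{nondiscrete} shows that (b) implies (c). Parts (3) and (4) follow from Propositions \ref{noroots}, \ref{octics} and \ref{typeII}, the discussion of \eqref{Q}, and formulas \eqref{vol4} and \eqref{vol03}.
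\end{proof}

\end{document}
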